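\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Opt}{\operatorname{Opt}}

\begin{document}

\title[Differentiability of capacity]{Differentiability of capacity for channels with synchronization errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C(d)$ be the capacity of the channel that deletes each letter of a word independently with probability $d$. We prove that $C$ is continuously differentiable on $(0,1]$. We also show that, at distance $h$ from a point of $(0,1)$, the graph of $C$ lies above the tangent at that point up to an error $O(h^2\log^6(1/h))$. This is Dalai's convexity conjecture up to a nearly quadratic error. More generally, consider a channel that makes independent insertions, deletions, duplications and substitutions of bounded length. Its capacity is continuously differentiable in the error probabilities wherever the matrix of mean letter counts has full row rank. The rank condition cannot be omitted.
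\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ and $\B$ be finite alphabets. An \emph{edit} of length $r\geq 0$ is a map $e:\A\to\B^r$; we write $\ell(e)=r$. Fix a finite set $\E$ of edits, not all of length zero, and let $\Theta$ be the open simplex of strictly positive probability vectors $\theta=(\theta_e)_{e\in\E}$. Each $\theta\in\Theta$ defines a channel. Given an input word $X=X_1\ldots X_n$, it draws edits $E_1,\ldots,E_n$ with law $\theta$, independently of each other and of $X$, and outputs
$$
Y=E_1(X_1)E_2(X_2)\ldots E_n(X_n).
$$
The blocks $E_i(X_i)$ are concatenated without separators. The \emph{capacity} is
\begin{equation}\label{e-cap}
C(\theta)=\lim_{n\to\infty}\frac1n\max_X I(X;Y),
\end{equation}
where $I$ denotes mutual information and $X$ ranges over the random words in $\A^n$. By Dobrushin's coding theorem \cite{Dob67}, this is the supremum of the rates of reliable communication. No formula for it is known even when the only errors are deletions. In this paper we ask whether $C$ can have a corner, that is, whether such a channel can undergo a first order phase transition as the noise varies.

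For $a\in\A$ and $b\in\B$, let $M_\theta(a,b)$ be the expected number of occurrences of $b$ in the block $E_1(a)$. Put
$$
\Theta_*=\{\theta\in\Theta:\ \operatorname{rank}M_\theta=\#\A\}.
$$
This is an open subset of $\Theta$. Our main result says that there are no corners in it.

\begin{thm}\label{thm-1}
The capacity $C$ is continuously differentiable on $\Theta_*$. Furthermore, for each compact convex set $\K\subset\Theta_*$ there is $K>0$ such that
$$
C(\theta')\geq C(\theta)+\langle\nabla C(\theta),\theta'-\theta\rangle
-K|\theta'-\theta|^{4/3}\log\frac{2}{|\theta'-\theta|}
$$
for all distinct $\theta,\theta'\in\K$.
\end{thm}

The rank condition is easy to check. If each letter is repeated a bounded random number of times, possibly zero, then $M_\theta$ is a positive multiple of the identity. In Gallager's binary channel \cite{Gal61}, a letter is deleted, replaced by two uniform letters, flipped, or kept. Here the condition says that the probabilities of flipping and of keeping differ. Without the condition the theorem fails even for memoryless channels (see Remark~\ref{rem-corner}).

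The best known example is the \emph{deletion channel}. Here $\A=\B$, and each letter is deleted with probability $d$ and kept otherwise. We write $C(d)$ for its capacity, so that $C(1)=0$. See \cite{Mit09,ChRi21} for surveys. Dalai \cite{Dal11} conjectured that $C(d)$ is convex for the binary alphabet. For a differentiable function, convexity means that the graph lies above every tangent. We do not prove the conjecture, but we obtain this inequality with a nearly quadratic error.

\begin{thm}\label{thm-2}
Over any finite alphabet, the capacity of the deletion channel is continuously differentiable on $(0,1]$. Furthermore, for each $\delta\in(0,1)$ there is $K>1$ such that
\begin{equation}\label{e-tan}
C(d+h)\geq C(d)+C'(d)h-K\frac{h^2}{1-d}\log^6\frac{1-d}{|h|}
\end{equation}
whenever $\delta\leq d<1$ and $0<|h|\leq (1-d)/K$.
\end{thm}

Earlier results on the shape of the binary capacity curve mostly concern its ends. Kalai, Mitzenmacher and Sudan \cite{KMS10} and Kanoria and Montanari \cite{KaMo13} found its behaviour as $d\to0$. They showed in particular that $C(0)-C(d)\sim d\log(1/d)$, so the point $d=0$ must be excluded from Theorem~\ref{thm-2}. Dalai \cite{Dal11} showed that $C(d)/(1-d)$ converges as $d\to1$. Rahmati and Duman \cite{RaDu15} proved a convexity inequality with an additional entropy term, which does not tend to zero as the two deletion probabilities approach each other. Their inequality implies that $C(d)/(1-d)$ is non-increasing, and hence that $C$ is differentiable almost everywhere. To our knowledge, differentiability was not known at any specified point of $(0,1)$.

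Since $C$ is a maximum over inputs, one would like to apply an envelope theorem such as Danskin's \cite{Dan66}. There are two difficulties. The first is to differentiate the limit in \eqref{e-cap}. For a stationary input, consider the amount by which the information in two adjacent blocks, sent separately, exceeds that in their concatenation. This defect is non-negative for every parameter, and it is logarithmically small at a parameter for which the input is optimal. A non-negative function with controlled second derivatives has a small gradient wherever it is small, as in Glaeser's inequality \cite{Gla63}. This forces the normalized gradients of the block informations to converge (see Proposition~\ref{pro-tan}). For the deletion channel the defect remains small on one side of the parameter, and analytic continuation gives the sharper bound \eqref{e-tan}.

The second difficulty is that different optimal inputs might have different gradients. We exclude this by a version of Landau's argument against phase coexistence in one dimension \cite{LaLi80,SiSo81}. If two optimal inputs had different outputs, a sender could transmit extra information through the times of switching between them. The input is then recovered from the output by generating functions of the kind used in trace reconstruction \cite{DOS17,NaPe17,CDLSS21}.

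Sect.~\ref{S-2} collects the basic estimates for information rates. In Sect.~\ref{S-3} we associate a tangent plane with each optimal input. In Sect.~\ref{S-4} we compare the outputs of optimal inputs. Theorems~\ref{thm-1} and \ref{thm-2} are proved in Sects.~\ref{S-5} and \ref{S-6}, respectively.

\section{Preliminaries about information rates}\label{S-2}

The facts in this section are variants of standard ones (cf.\ \cite{Dob67,FeDu10,KaMo13}). We include their proofs because the signs and sizes of the error terms matter later. For background on entropy and on ergodic theory, see \cite{CoTh06} and \cite{Wal82}.

\subsection{Conventions}
Logarithms are natural, and $H$ denotes Shannon entropy. Set
$$
s=\#\E,\qquad \ell=\max_{e\in\E}\ell(e),\qquad \lambda=\sum_{e\in\E}\theta_e\ell(e)>0.
$$
Gradients of functions on $\Theta$ are taken in the Euclidean space
$$
V=\Big\{v\in\R^\E:\ \sum_e v_e=0\Big\}.
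$$
We write $a\lesssim b$ if $a\leq Kb$ for a constant $K$. Such constants may depend on $\A$, $\B$, $\E$, and on the compact set $\K$ or the number $\delta$ under consideration. They never depend on the block length or on the input.

\subsection{Finite blocks}
Let $X$ be a random word in $\A^n$. Let $N=(N_e)_{e\in\E}$ record how many times each edit is used. Then $N$ is independent of $X$, and
$$
h_n(\theta):=H(N)\leq s\log(n+1).
$$
It is convenient to reveal $N$ to the receiver. Put $W=(Y,N)$ and
$$
J(X,\theta)=I(X;W)=I(X;Y\mid N).
$$
Then
\begin{equation}\label{e-IJ}
I(X;Y)\leq J(X,\theta)\leq I(X;Y)+h_n(\theta).
\end{equation}
Given $N=m$, the edits are arranged in a uniformly random order, whatever $\theta$ is. Hence
\begin{equation}\label{e-poly}
J(X,\theta)=\sum_m P_\theta(m)j(m),\qquad
P_\theta(m)=n!\prod_e\frac{\theta_e^{m_e}}{m_e!},
\end{equation}
where $j(m)=I(X;Y\mid N=m)$ does not depend on $\theta$. Thus $J$ is a polynomial in $\theta$. Its coefficients are continuous in the law of $X$, and $J$ is concave in that law.

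\begin{lem}\label{lem-split}
Write $X=X'X''$, where $X'$ and $X''$ have fixed lengths. Let $W'=(Y',N')$ and $W''=(Y'',N'')$ be the outputs and edit counts of the two parts. Then
\begin{equation}\label{e-split}
J(X',\theta)+J(X'',\theta)-J(X,\theta)=I(W';W'')+I(X;N'\mid W).
\end{equation}
The last term lies between $0$ and $H(N')$. Moreover,
\begin{equation}\label{e-sub}
I(X;Y)\leq I(X';Y')+I(X'';Y'').
\end{equation}
\end{lem}

\begin{proof}
The vector $N'$ determines the length of $Y'$, so $(W',W'')$ and $(W,N')$ determine each other. Therefore
$$
I(X;W',W'')=J(X,\theta)+I(X;N'\mid W).
$$
On the other hand, $H(W',W''\mid X)=H(W'\mid X')+H(W''\mid X'')$, so
$$
I(X;W',W'')=J(X',\theta)+J(X'',\theta)-I(W';W'').
$$
This gives \eqref{e-split}. The last computation also applies to $Y',Y''$ in place of $W',W''$. Together with $I(X;Y)\leq I(X;Y',Y'')$, it gives \eqref{e-sub}.
\end{proof}

\begin{lem}\label{lem-block}
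For all $n\geq1$ and $\theta\in\Theta$,
$$
nC(\theta)\leq\max_X J(X,\theta)\leq nC(\theta)+h_n(\theta),
$$
where $X$ ranges over the random words in $\A^n$. In particular, $C$ is continuous.
\end{lem}

\begin{proof}
By \eqref{e-sub}, the limit in \eqref{e-cap} exists and is an infimum. This and \eqref{e-IJ} give the lower bound. Let $X^{(k)}$ be the concatenation of $k$ independent copies of $X$. Splitting off one copy at a time in \eqref{e-split}, we obtain
$$
J(X^{(k)},\theta)\geq k\big(J(X,\theta)-h_n(\theta)\big).
$$
By \eqref{e-cap} and \eqref{e-IJ}, the left side is at most $knC(\theta)+o(k)$ as $k\to\infty$. This gives the upper bound. The two bounds show that $C$ is a uniform limit of continuous functions.
\end{proof}

\subsection{Stationary inputs}
Let $\M$ be the compact convex set of shift invariant probability measures on $\A^\Z$, with the weak-star topology. If $(X_i)_{i\in\Z}$ has law $\mu\in\M$ and $X=X_1\ldots X_n$, we write $I_n(\mu,\theta)$ for $I(X;Y)$ and $J_n(\mu,\theta)$ for $J(X,\theta)$. Both sequences are sub-additive by Lemma~\ref{lem-split}. By \eqref{e-IJ} they have the same growth rate
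$$
i(\mu,\theta)=\inf_n\frac{I_n(\mu,\theta)}n=\inf_n\frac{J_n(\mu,\theta)}n\leq C(\theta).
$$

\begin{de}
A measure $\mu\in\M$ is an \emph{optimal input} at $\theta$ if $i(\mu,\theta)=C(\theta)$. The set of optimal inputs is denoted by $\Opt(\theta)$.
\end{de}

By Lemma~\ref{lem-block}, every $\mu\in\Opt(\theta)$ satisfies
\begin{equation}\label{e-opt}
nC(\theta)\leq I_n(\mu,\theta)\leq J_n(\mu,\theta)\leq nC(\theta)+h_n(\theta),\qquad n\geq1.
\end{equation}

\begin{lem}\label{lem-opt}
\begin{itemize}
\item[\rm(i)] $\Opt(\theta)$ is non-empty, compact and convex, and its extreme points are ergodic.
\item[\rm(ii)] The set $\{(\theta,\mu):\mu\in\Opt(\theta)\}$ is closed in $\Theta\times\M$.
\end{itemize}
\end{lem}

\begin{proof}
The set in (ii) is defined by the closed conditions $J_n(\mu,\theta)\geq nC(\theta)$, $n\geq1$. This proves (ii).

The function $i(\cdot,\theta)$ is upper semi-continuous, being an infimum of continuous functions. It is affine, because the value of $J_n$ at a mixture of two measures differs from the corresponding mixture of values by at most $\log2$. Its maximizers therefore form a non-empty compact face of $\M$. The extreme points of such a face are ergodic.

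It remains to see that the maximum is $C(\theta)$. Choose a random word $X\in\A^n$ with $J(X,\theta)\geq nC(\theta)$. Concatenate independent copies of $X$, and shift the result by a uniform offset in $\{0,\ldots,n-1\}$. Let $\mu\in\M$ be the law obtained. Given the offset, a window of length $m$ consists of at most $m/n+2$ independent pieces of length at most $n$. At least $m/n-2$ of them are copies of $X$. By concavity and Lemma~\ref{lem-split},
$$
J_m(\mu,\theta)\geq (m/n-2)\,nC(\theta)-(m/n+2)\,s\log(n+1).
$$
Hence $i(\mu,\theta)\geq C(\theta)-s\log(n+1)/n$. Letting $n\to\infty$ proves (i).
\end{proof}

\section{Tangent planes associated with optimal inputs}\label{S-3}

Throughout this section $\K$ is a compact convex subset of $\Theta$. The rank condition is not needed here. We prove the following.

\begin{pro}\label{pro-tan}
Let $\theta\in\K$ and $\mu\in\Opt(\theta)$. There is a vector $g(\mu,\theta)\in V$ with the following properties.
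\begin{itemize}
\item[\rm(i)] If $n$ is a power of $2$, then
$$
\Big|\frac1n\nabla J_n(\mu,\theta)-g(\mu,\theta)\Big|\lesssim n^{-1/4}\log(n+1),
$$
where the gradient is taken with $\mu$ fixed.
\item[\rm(ii)] If $\theta'\in\K$ and $h=|\theta'-\theta|>0$, then
$$
C(\theta)+\langle g(\mu,\theta),\theta'-\theta\rangle-C(\theta')\lesssim h^{4/3}\log(2/h).
$$
\end{itemize}
\end{pro}

We first bound the second derivatives of $J$ for an arbitrary input.

\begin{lem}\label{lem-second}
For every random word $X\in\A^n$, every $\theta\in\K$ and every unit vector $v\in V$,
$$
|\partial_v^2J(X,\theta)|\lesssim n^{3/2}\log(n+1).
$$
\end{lem}

\begin{proof}
Suppose that the count vector $\widetilde m$ is obtained from $m$ by replacing one use of an edit $e$ by one use of $\widetilde e$. Take a uniform arrangement of edits with counts $m$, and change a uniformly chosen occurrence of $e$ into $\widetilde e$. The result is a uniform arrangement with counts $\widetilde m$. Let $Y$ and $\widetilde Y$ be the two outputs on the same input $X$. Either is determined by the other, together with a position and a word of prescribed length at most $\ell$. Hence
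$$
|j(m)-j(\widetilde m)|\leq\max\{H(Y\mid\widetilde Y),H(\widetilde Y\mid Y)\}
\leq\log\big((\ell n+1)(\#\B)^\ell\big).
$$
It follows that $|j(m)-j(m')|\lesssim|m-m'|\log(n+1)$ for all count vectors $m,m'$. Applying this to two independent copies of $N$ gives
\begin{equation}\label{e-var}
\operatorname{Var}j(N)\lesssim n\log^2(n+1).
\end{equation}

Differentiating \eqref{e-poly}, we find $\partial_v^2P_\theta=(U^2-Q)P_\theta$, where
$$
U(m)=\sum_e\frac{m_ev_e}{\theta_e},\qquad Q(m)=\sum_e\frac{m_ev_e^2}{\theta_e^2}.
$$
Since $\sum_mP_\theta(m)=1$, the variable $U(N)^2-Q(N)$ has mean zero. The variable $U(N)$ is a sum of $n$ independent bounded variables with mean $\sum_ev_e=0$. Thus $\Ex U(N)^4\lesssim n^2$, and clearly $0\leq Q(N)\lesssim n$. Now
$$
\partial_v^2J(X,\theta)=\Ex\big[(j(N)-\Ex j(N))(U(N)^2-Q(N))\big],
$$
and the lemma follows from \eqref{e-var} and the Cauchy--Schwarz inequality.
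\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-tan}]
Keep $\mu$ fixed and define
\begin{equation}\label{e-def}
D_n(\theta')=2J_n(\mu,\theta')-J_{2n}(\mu,\theta'),\qquad\theta'\in\Theta.
\end{equation}
By Lemma~\ref{lem-split}, $D_n\geq0$ on all of $\Theta$. By \eqref{e-opt}, $D_n(\theta)\leq2s\log(n+1)$.

Choose $t_0>0$ so that the closed $t_0$-neighbourhood of $\K$ in the affine hull of $\Theta$ lies in $\Theta$. Apply Lemma~\ref{lem-second} on that neighbourhood. For a unit vector $v\in V$ and $|t|\leq t_0$, Taylor's formula gives
$$
0\leq D_n(\theta+tv)\leq2s\log(n+1)+t\,\partial_vD_n(\theta)+Kt^2n^{3/2}\log(n+1)
$$
with a constant $K$. Taking $t=\pm t_0n^{-3/4}$ yields
$$
|\nabla D_n(\theta)|\lesssim n^{3/4}\log(n+1).
$$
Put $g_n=\nabla J_n(\mu,\theta)/n$. Then $g_n-g_{2n}=\nabla D_n(\theta)/(2n)$. Summing over powers of $2$ shows that $g_{2^k}$ converges to a vector $g(\mu,\theta)$ satisfying (i).

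For (ii), let $n$ be a power of $2$. By Lemma~\ref{lem-block},
$$
C(\theta')\geq\frac{J_n(\mu,\theta')-s\log(n+1)}n.
$$
Expand $J_n(\mu,\cdot)$ at $\theta$, and use \eqref{e-opt}, part (i) and Lemma~\ref{lem-second}. We obtain
$$
C(\theta)+\langle g(\mu,\theta),\theta'-\theta\rangle-C(\theta')
\lesssim\big(n^{-1}+n^{-1/4}h+n^{1/2}h^2\big)\log(n+1).
$$
Take $n$ to be the least power of $2$ with $n\geq h^{-4/3}$. Since $h\leq\sqrt2$, each of the three terms in brackets is at most $2h^{4/3}$, and $\log(n+1)\lesssim\log(2/h)$. This proves (ii).
\end{proof}

\section{Output statistics of optimal inputs}\label{S-4}

Fix $\theta\in\Theta$. Let $(X_i)_{i\in\Z}$ have law $\mu\in\M$, and apply independent edits $(E_i)_{i\in\Z}$ to it. Almost surely the output is infinite in both directions. For a non-empty word $w$ over $\B$, let $\rho_\mu(w)$ be the expected number of occurrences of $w$ in the output that begin inside the block $E_0(X_0)$.

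\begin{pro}\label{pro-out}
If $\mu_1,\mu_2\in\Opt(\theta)$ are ergodic, then $\rho_{\mu_1}(w)=\rho_{\mu_2}(w)$ for every $w$.
\end{pro}

Let $F_w(u)$ denote the number of occurrences of $w$ in a word $u$, and let $|u|$ be the length of $u$. We need to control $F_w$ near both ends of an output word.

\begin{lem}\label{lem-ends}
Let $\mu\in\M$ be ergodic, let $w$ be a non-empty word, and let $\eta,\varepsilon>0$. There is $R$ such that, for every $t\geq1$, the following holds with probability at least $1-\varepsilon$. Every prefix or suffix $u$ of $E_1(X_1)\ldots E_t(X_t)$ with $|u|\geq R$ satisfies
$$
\Big|\frac{F_w(u)}{|u|}-\frac{\rho_\mu(w)}\lambda\Big|\leq\eta.
$$
\end{lem}

\begin{proof}
The process $(X_i,E_i)_{i\in\Z}$ is ergodic, being the product of an ergodic process and an independent one. Apply Birkhoff's theorem to the length of a block, and to the number of occurrences of $w$ beginning in a block. Both functions are bounded by $\ell$. It follows that, almost surely, $F_w(u)/|u|\to\rho_\mu(w)/\lambda$ along the prefixes $u$ of $E_1(X_1)E_2(X_2)\ldots$. The inverse shift gives the same limit along the suffixes of $\ldots E_{-1}(X_{-1})E_0(X_0)$.

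The word in the lemma is a prefix of the first infinite word. By stationarity it has the law of a suffix of the second. Thus $R$ can be chosen independently of $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-out}]
Suppose the assertion is false. Exchanging the measures if necessary, we can choose $w$, $\gamma\in\R$ and $\eta>0$ so that
$$
\rho_{\mu_1}(w)/\lambda\geq\gamma+2\eta,\qquad\rho_{\mu_2}(w)/\lambda\leq\gamma-2\eta.
$$
Set $k=2s+1$. For large $n$, let $T_1,\ldots,T_k$ be independent and uniform on $\{n+1,\ldots,2n\}$. Put $T=(T_1,\ldots,T_k)$ and
$$
n_*=(2k+1)n,\qquad T_{k+1}=n_*-(T_1+\cdots+T_k)\geq n.
$$
Given $T$, choose independent words $X^1,\ldots,X^{k+1}$, where $X^j$ has length $T_j$ and is drawn from $\mu_1$ for odd $j$ and from $\mu_2$ for even $j$. Let $X\in\A^{n_*}$ be their concatenation. Write its output as $Y=Y^1\ldots Y^{k+1}$, and put $L_j=|Y^j|$ and $L=(L_1,\ldots,L_k)$. We will show that $I(X;Y)$ exceeds the bound in Lemma~\ref{lem-block}.

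The channel uses $T$ only through $X$, so $I(X;Y)=I(X,T;Y)$. Hence
\begin{align*}
I(X;Y)&\geq I(X,T;Y,L)-H(L\mid Y)\\
&\geq I(T;L)+I(X;Y,L\mid T)-H(L\mid Y).
\end{align*}
Knowing $(Y,L)$ is the same as knowing $Y^1,\ldots,Y^{k+1}$. Given $T$, the pairs $(X^j,Y^j)$ are independent. Applying the first inequality of \eqref{e-opt} to each pair, we obtain
\begin{equation}\label{e-gain}
I(X;Y)\geq n_*C(\theta)+I(T;L)-H(L\mid Y).
\end{equation}

Given $T_j$, the length $L_j$ has mean $\lambda T_j$ and variance at most $\ell^2T_j$. Thus the integer $T_j-\lfloor L_j/\lambda\rfloor$ has second moment $O(n)$. An integer variable with second moment $\sigma^2$ has entropy at most $\frac12\log(2\pi e(\sigma^2+\frac1{12}))$. Therefore $H(T_j\mid L_j)\leq\frac12\log n+O(1)$. Since $H(T)=k\log n$,
\begin{equation}\label{e-timing}
I(T;L)\geq\frac k2\log n-O(1).
\end{equation}

Next we show that
\begin{equation}\label{e-change}
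H(L\mid Y)=o(\log n).
\end{equation}
Fix $\varepsilon>0$. By Lemma~\ref{lem-ends} and the law of large numbers, there is an integer $R>|w|/\eta$ such that, for all large $n$, the following event $\Omega$ has probability at least $1-\varepsilon$. For every $j\leq k+1$ we have $L_j\geq\lambda n/2$, and every prefix or suffix $u$ of $Y^j$ with $|u|\geq R$ satisfies
$$
F_w(u)\geq(\gamma+\eta)|u|\quad\text{if $j$ is odd},\qquad
F_w(u)\leq(\gamma-\eta)|u|\quad\text{if $j$ is even}.
$$
For $0\leq r\leq|Y|$, let $S(r)$ be the number of occurrences of $w$ that begin among the first $r$ letters of $Y$, minus $\gamma r$. Put $B_j=L_1+\cdots+L_j$ for $1\leq j\leq k$. On $\Omega$, if $j$ is odd and $R\leq r\leq\lambda n/2$, then
$$
S(B_j)-S(B_j-r)\geq\eta r>0,\qquad S(B_j+r)-S(B_j)\leq-\eta r+|w|<0.
$$
If $j$ is even, the same reasoning gives the opposite signs.

Partition $\{0,\ldots,\ell n_*\}$ into a bounded number of intervals of diameter at most $\lambda n/2$. Suppose we are told which interval contains $B_j$. On $\Omega$, every maximizer of $S$ on that interval is within distance $R$ of $B_j$ if $j$ is odd. The same holds for every minimizer if $j$ is even. So, given $Y$ and the occurrence of $\Omega$, the vector $L$ has at most $K_\varepsilon$ possible values, where $K_\varepsilon$ does not depend on $n$. Conditioning on whether $\Omega$ occurs gives
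$$
H(L\mid Y)\leq\log2+\log K_\varepsilon+\varepsilon k\log(\ell n_*+1).
$$
Since $\varepsilon$ is arbitrary, \eqref{e-change} follows.

Combining \eqref{e-gain}--\eqref{e-change}, we obtain
$$
I(X;Y)\geq n_*C(\theta)+\big(s+\tfrac12-o(1)\big)\log n.
$$
But $I(X;Y)\leq n_*C(\theta)+s\log(n_*+1)$ by \eqref{e-IJ} and Lemma~\ref{lem-block}. This is a contradiction for large $n$.
\end{proof}

\section{Differentiability of the capacity: general channels}\label{S-5}

The rank condition enters through the following lemma, which recovers a stationary input from its output.

\begin{lem}\label{lem-inv}
Let $\theta\in\Theta_*$ and $\mu,\mu'\in\M$. If $\rho_\mu(w)=\rho_{\mu'}(w)$ for all $w$, then $\mu=\mu'$.
\end{lem}

\begin{proof}
For a vector $\mathbf t=(t_1,\ldots,t_{k-1})$ of positive integers, let $\mu_{\mathbf t}$ be the law under $\mu$ of
$$
(X_0,\ X_{t_1},\ X_{t_1+t_2},\ \ldots,\ X_{t_1+\cdots+t_{k-1}}).
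$$
We prove by induction on $k$ that $\mu_{\mathbf t}=\mu'_{\mathbf t}$ for all $\mathbf t$. For $k=1$ this follows from the rank condition, since
$$
\rho_\mu(b)=\sum_{a\in\A}\mu(X_0=a)M_\theta(a,b),\qquad b\in\B.
$$

Let $k\geq2$, and assume that $\mu$ and $\mu'$ have the same marginals on all sets of fewer than $k$ sites. Fix $\mathbf b\in\B^k$. For a vector $\mathbf r=(r_1,\ldots,r_{k-1})$ of non-negative integers, consider the pattern formed by marked letters $b_1,\ldots,b_k$, with exactly $r_i$ arbitrary letters between $b_i$ and $b_{i+1}$. The expected number of its occurrences beginning in the block $E_0(X_0)$ is a finite sum of numbers $\rho_\mu(w)$. It is therefore the same for $\mu$ and $\mu'$.

Once the edits and the starting position are given, the blocks containing the marks are determined, because lengths do not depend on the input. If two marks lie in the same block, the occurrence depends on fewer than $k$ input letters. By induction, such occurrences contribute equally for $\mu$ and $\mu'$. Let $\rho_\mu^\circ(\mathbf b,\mathbf r)$ be the contribution of the occurrences whose marks lie in $k$ distinct blocks. We have shown that $\rho_\mu^\circ=\rho_{\mu'}^\circ$.

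Writing $e(a)_j$ for the $j$-th letter of $e(a)$, define
$$
\phi(u)=\sum_e\theta_eu^{\ell(e)},\qquad
M_{u,v}(a,b)=\sum_e\theta_e\sum_{j:\ e(a)_j=b}u^{j-1}v^{\ell(e)-j}.
$$
The letters between two consecutive marks consist of the end of one marked block, some complete unmarked blocks, and the beginning of the next marked block. Since the edits are independent, for $u_1,\ldots,u_{k-1}\in(0,1)$ and $u_0=u_k=1$ we have
\begin{equation}\label{e-gen}
\sum_{\mathbf r}\rho_\mu^\circ(\mathbf b,\mathbf r)\prod_{i=1}^{k-1}u_i^{r_i}
=\sum_{\mathbf a\in\A^k}\Big(\sum_{\mathbf t}\mu_{\mathbf t}(\mathbf a)\prod_{i=1}^{k-1}\phi(u_i)^{t_i-1}\Big)\prod_{i=1}^kM_{u_{i-1},u_i}(a_i,b_i).
\end{equation}
The series converge because $0<\phi(u_i)<1$.

Now $M_{1,1}=M_\theta$ has full row rank. If all the $u_i$ are close to $1$, the same holds for each $M_{u_{i-1},u_i}$, and hence for their tensor product. Comparing \eqref{e-gen} for $\mu$ and $\mu'$, for all $\mathbf b$, gives
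$$
\sum_{\mathbf t}\big(\mu_{\mathbf t}(\mathbf a)-\mu'_{\mathbf t}(\mathbf a)\big)\prod_{i=1}^{k-1}\phi(u_i)^{t_i-1}=0,\qquad\mathbf a\in\A^k,
$$
for all such $u_i$. The function $\phi$ is strictly increasing on $(0,1)$. So a power series with bounded coefficients vanishes on a non-empty open subset of $(0,1)^{k-1}$. Its coefficients must vanish, which completes the induction.
\end{proof}

\begin{cor}\label{cor-cont}
For $\theta\in\Theta_*$, the set $\Opt(\theta)$ consists of a single measure $\mu_\theta$. The map $\theta\mapsto\mu_\theta$ is continuous on $\Theta_*$.
\end{cor}

\begin{proof}
By Proposition~\ref{pro-out} and Lemma~\ref{lem-inv}, $\Opt(\theta)$ contains at most one ergodic measure. By Lemma~\ref{lem-opt}(i) and the Krein--Milman theorem, it is a singleton. Continuity follows from Lemma~\ref{lem-opt}(ii) and the compactness of $\M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
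For $\theta\in\Theta_*$, put $g(\theta)=g(\mu_\theta,\theta)$. By \eqref{e-poly}, $\nabla J_n(\mu,\theta)$ is jointly continuous in $(\mu,\theta)$. By Corollary~\ref{cor-cont} and Proposition~\ref{pro-tan}(i), $g$ is a locally uniform limit of continuous functions. Hence it is continuous.

Apply Proposition~\ref{pro-tan}(ii) on a small closed ball in $\Theta_*$, first to the pair $(\theta,\theta')$ and then to $(\theta',\theta)$. As $\theta'\to\theta$, we obtain
$$
\langle g(\theta),\theta'-\theta\rangle-o(|\theta'-\theta|)\leq C(\theta')-C(\theta)
\leq\langle g(\theta'),\theta'-\theta\rangle+o(|\theta'-\theta|).
$$
Thus $C$ is continuously differentiable, with
\begin{equation}\label{e-grad}
\nabla C(\theta)=g(\theta)=\lim_{k\to\infty}2^{-k}\,\nabla J_{2^k}(\mu,\theta)\big|_{\mu=\mu_\theta}.
\end{equation}
The inequality in the theorem is now Proposition~\ref{pro-tan}(ii).
\end{proof}

\begin{rem}\label{rem-corner}
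The rank condition cannot be dropped. Let $\A=\{1,2,3\}$ and $\B=\{0,1\}$. Use the edit $(1,2,3)\mapsto(0,1,0)$ with probability $t$, and the edit $(1,2,3)\mapsto(0,0,1)$ with probability $1-t$. This channel is memoryless. The output law of one of the letters $2,3$ is a mixture of the output laws of the other two letters. So the capacity is that of a Z-channel, namely
$$
\log\big(1+r(1-r)^{(1-r)/r}\big),\qquad r=\max\{t,1-t\}.
$$
This expression has a positive derivative in $r$. Hence the capacity has a corner at $t=1/2$.
\end{rem}

\section{Differentiability of the capacity: the deletion channel}\label{S-6}

In this section we use the retention probability $p=1-d$ as the parameter, and write $c(p)=C(1-p)$ and $q=\#\A$. The matrix $M_\theta$ is $p$ times the identity. So $c$ is continuously differentiable on $(0,1)$ by Theorem~\ref{thm-1}. The edit counts are determined by the length of the output, so $J_n=I_n$. A non-negative integer variable with mean $m$ has entropy at most $1+\log(1+m)$. Therefore
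\begin{equation}\label{e-h}
h_n(p)\leq1+\log(1+np).
\end{equation}

Further deletions cannot create information, and this controls the defect \eqref{e-def} on one side of $p$. To reach the other side we use the following case of the classical two constants theorem.

\begin{lem}\label{lem-two}
Let $a>0$ and $m\geq2$. Let $f$ be a polynomial with $|f|\leq a$ on $[-1,0]$ and $|f|\leq am$ on the closed unit disc. Then $|f(\xi)|\leq e^2a$ whenever $|\xi|\leq(1+\log m)^{-2}$.
\end{lem}

\begin{proof}
On the unit disc slit along $[-1,0]$, consider the harmonic function
$$
\omega(\xi)=\frac4\pi\operatorname{Re}\arctan\sqrt\xi
=\frac2\pi\arctan\frac{2\operatorname{Re}\sqrt\xi}{1-|\xi|}.
$$
It takes values in $[0,1]$. Away from the point $-1$, its boundary values are $0$ on the slit and $1$ on the circle. Also
$$
\omega(\xi)\leq\frac4\pi\arctan\sqrt{|\xi|}\leq2\sqrt{|\xi|}.
$$
The subharmonic function $\log|f|-\omega\log m$ has upper limit at most $\log a$ at every boundary point. (At $-1$, use $|f(-1)|\leq a$ and $\omega\geq0$.) By the maximum principle, $|f(\xi)|\leq am^{2\sqrt{|\xi|}}$, and the lemma follows.
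\end{proof}

\begin{lem}\label{lem-disc}
Let $\delta\in(0,1)$ and $0<p\leq1-\delta$, and let $\mu$ be the optimal input at $p$. For a power $n$ of $2$ with $m:=np\geq2$, put
$$
\Lambda_m=1+\log m,\qquad r_m=m^{-1/2}\Lambda_m^{-2},\qquad
G_n(\zeta)=\frac1mI_n\big(\mu,p(1+\zeta)\big).
$$
Regard $G_n$ as a polynomial in the complex variable $\zeta$. Then, with constants depending only on $q$ and $\delta$,
\begin{itemize}
\item[\rm(i)] $|G_n'(0)-c'(p)|\lesssim m^{-1/2}\Lambda_m^3$;
\item[\rm(ii)] $|G_n''(\zeta)|\lesssim\Lambda_m^6$ whenever $|\zeta|\leq r_m/2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $D_n(x)=2I_n(\mu,x)-I_{2n}(\mu,x)$. For $0<x<1$, Lemma~\ref{lem-split} expresses $D_n(x)$ as $I(Y';Y'')$ plus a term between $0$ and $h_n(x)$. If $x\leq p$, the outputs $Y',Y''$ at $x$ can be obtained from those at $p$ by further independent deletions in each word. By data processing and \eqref{e-opt}, their mutual information is at most $D_n(p)\leq2h_n(p)$. Hence, by \eqref{e-h},
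\begin{equation}\label{e-side}
0\leq D_n(x)\lesssim\Lambda_m,\qquad0<x\leq p.
\end{equation}

We also need a rough bound for complex $x$. By \eqref{e-poly},
$$
I_n(\mu,x)=\sum_{k=0}^n\binom nkx^k(1-x)^{n-k}j_k,\qquad0\leq j_k\leq k\log q.
$$
Thus $|I_n(\mu,x)|\leq n|x|(|x|+|1-x|)^{n-1}\log q$. For $x=p(1+\zeta)$, the inequality $|1+z|\leq1+\operatorname{Re}z+|z|^2/2$ gives
$$
|x|+|1-x|\leq1+\frac{p|\zeta|^2}{2(1-p)}.
$$
Applying these bounds to $n$ and $2n$, we obtain
\begin{equation}\label{e-rough}
|G_n(\zeta)|\lesssim1,\qquad|D_n(p(1+\zeta))|\lesssim m\qquad\text{for }|\zeta|\leq m^{-1/2}.
\end{equation}

By \eqref{e-side} and \eqref{e-rough}, Lemma~\ref{lem-two} applies to $f(\xi)=D_n(p(1+m^{-1/2}\xi))$, with $a$ a constant multiple of $\Lambda_m$. Since $(G_n-G_{2n})(\zeta)=D_n(p(1+\zeta))/(2m)$, it yields
$$
|G_n(\zeta)-G_{2n}(\zeta)|\lesssim\Lambda_m/m\qquad\text{for }|\zeta|\leq r_m.
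$$
By Cauchy's estimates,
$$
|(G_n-G_{2n})'(0)|\lesssim m^{-1/2}\Lambda_m^3,\qquad
\sup_{|\zeta|\leq r_m/2}|(G_n-G_{2n})''(\zeta)|\lesssim\Lambda_m^5.
$$
By \eqref{e-grad}, $G_n'(0)\to c'(p)$ along powers of $2$. Summing the first estimate over $n,2n,4n,\ldots$ proves (i).

For (ii), let $n_0$ be the least power of $2$ with $m_0:=n_0p\geq2$, so that $m_0<4$. By \eqref{e-rough} and Cauchy's estimates, $|G_{n_0}''|\lesssim1$ on the disc $|\zeta|\leq r_{m_0}/2$. Now add the second estimate over $n_0,2n_0,\ldots,n/2$. There are at most $\log_2m$ terms, and $r_m$ decreases with $m$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
Let $0<p\leq1-\delta$, and let $\zeta$ be real with $0<|\zeta|\leq\min\{\delta,r_4/2\}$. Then $p(1+\zeta)\in(0,1)$. Choose the largest power $n$ of $2$ such that $m=np\geq2$ and $|\zeta|\leq r_m/2$. The number $n_0$ above satisfies both conditions, so such an $n$ exists. By maximality,
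\begin{equation}\label{e-scale}
m^{-1/2}\lesssim|\zeta|\Lambda_m^2,\qquad\Lambda_m\lesssim\log(1/|\zeta|).
\end{equation}
By \eqref{e-opt}, $G_n(0)\geq c(p)/p$. By Lemma~\ref{lem-block} and \eqref{e-h},
$$
\frac{c(p(1+\zeta))}p\geq G_n(\zeta)-\frac{1+\log(1+2m)}m.
$$
Taylor's formula, Lemma~\ref{lem-disc} and \eqref{e-scale} now give
\begin{equation}\label{e-final}
\begin{split}
\frac{c(p)}p+c'(p)\zeta-\frac{c(p(1+\zeta))}p
&\lesssim\frac{\Lambda_m}m+\frac{\Lambda_m^3|\zeta|}{\sqrt m}+\Lambda_m^6\zeta^2\\
&\lesssim\zeta^2\log^6(1/|\zeta|).
\end{split}
\end{equation}
With $p=1-d$ and $\zeta=-h/p$, this is \eqref{e-tan}.

It remains to treat the endpoint $p=0$. We first recall why $c(p)/p$ is non-decreasing (cf.\ \cite{RaDu15}). For $0<t\leq1$, the channel with retention probability $tp$ can be run in two stages, with retention probabilities $t$ and $p$. Let $\Gamma$ be the set of positions that survive the first stage. It is independent of the input $X\in\A^n$. By Lemma~\ref{lem-block},
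$$
I(X;Y)\leq I(X;Y\mid\Gamma)\leq\Ex(\#\Gamma)\,c(p)+2\log(n+1).
$$
Hence $c(tp)\leq t\,c(p)$. It follows that $\kappa=\lim_{p\to0}c(p)/p$ exists, and this limit is the one-sided derivative of $c$ at $0$.

Fix a small $\zeta>0$, and let $p\to0$ in \eqref{e-final}, once with $\zeta$ and once with $-\zeta$. We obtain
$$
\limsup_{p\to0}|c'(p)-\kappa|\lesssim\zeta\log^6(1/\zeta).
$$
Letting $\zeta\to0$ shows that $c'(p)\to\kappa$. Thus $c$ is continuously differentiable on $[0,1)$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CDLSS21}
X. Chen, A. De, C. H. Lee, R. A. Servedio and S. Sinha, Polynomial-time trace reconstruction in the smoothed complexity model. \emph{Proc. ACM--SIAM Symposium on Discrete Algorithms}, 2021.

\bibitem{ChRi21}
M. Cheraghchi and J. Ribeiro, An overview of capacity results for synchronization channels. \emph{IEEE Trans. Inform. Theory} \textbf{67} (2021), 3207--3232.

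\bibitem{CoTh06}
T. M. Cover and J. A. Thomas, \emph{Elements of information theory}. Second edition, Wiley, 2006.

\bibitem{Dal11}
M. Dalai, A new bound on the capacity of the binary deletion channel with high deletion probabilities. \emph{Proc. IEEE International Symposium on Information Theory}, 2011.

\bibitem{Dan66}
J. M. Danskin, The theory of max-min, with applications. \emph{SIAM J. Appl. Math.} \textbf{14} (1966), 641--664.

\bibitem{DOS17}
A. De, R. O'Donnell and R. A. Servedio, Optimal mean-based algorithms for trace reconstruction. \emph{Proc. ACM Symposium on Theory of Computing}, 2017.

\bibitem{Dob67}
R. L. Dobrushin, Shannon's theorems for channels with synchronization errors. \emph{Problems Inform. Transmission} \textbf{3} (1967), no.~4, 11--26.

\bibitem{FeDu10}
D. Fertonani and T. M. Duman, Novel bounds on the capacity of the binary deletion channel. \emph{IEEE Trans. Inform. Theory} \textbf{56} (2010), 2753--2765.

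\bibitem{Gal61}
R. G. Gallager, \emph{Sequential decoding for binary channels with noise and synchronization errors}. Lincoln Laboratory Group Report, 1961.

\bibitem{Gla63}
G. Glaeser, Racine carr\'ee d'une fonction diff\'erentiable. \emph{Ann. Inst. Fourier} \textbf{13} (1963), no.~2, 203--210.

\bibitem{KMS10}
A. Kalai, M. Mitzenmacher and M. Sudan, Tight asymptotic bounds for the deletion channel with small deletion probabilities. \emph{Proc. IEEE International Symposium on Information Theory}, 2010.

\bibitem{KaMo13}
Y. Kanoria and A. Montanari, Optimal coding for the binary deletion channel with small deletion probability. \emph{IEEE Trans. Inform. Theory} \textbf{59} (2013), 6192--6219.

\bibitem{LaLi80}
L. D. Landau and E. M. Lifshitz, \emph{Statistical physics, Part 1}. Third edition, Pergamon, 1980.

\bibitem{Mit09}
M. Mitzenmacher, A survey of results for deletion channels and related synchronization channels. \emph{Probab. Surv.} \textbf{6} (2009), 1--33.

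\bibitem{NaPe17}
F. Nazarov and Y. Peres, Trace reconstruction with $\exp(O(n^{1/3}))$ samples. \emph{Proc. ACM Symposium on Theory of Computing}, 2017.

\bibitem{RaDu15}
M. Rahmati and T. M. Duman, Upper bounds on the capacity of deletion channels using channel fragmentation. \emph{IEEE Trans. Inform. Theory} \textbf{61} (2015), 146--156.

\bibitem{SiSo81}
B. Simon and A. D. Sokal, Rigorous entropy-energy arguments. \emph{J. Statist. Phys.} \textbf{25} (1981), 679--694.

\bibitem{Wal82}
P. Walters, \emph{An introduction to ergodic theory}. Springer, 1982.

\end{thebibliography}

\end{document}
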